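# Pointwise mean-field domination of permutation mixtures and permutation-invariant quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an exchangeable system observed through memoryless noise is bounded above by a constant multiple of an i.i.d. mixture, uniformly in the number $n$ of coordinates. For permutation mixtures on arbitrary spaces, this holds if and only if the $\chi^2$ capacity and the Rényi diameter of the channel are finite. The constant is controlled by an integral of covering numbers, which turns the $\chi^2$ bounds of Liang and Han for Gaussian and Poisson families into pointwise bounds. For arbitrarily entangled inputs to a finite-dimensional quantum channel, it holds if and only if the channel strictly contracts the trace norm of traceless complex matrices. In that case the polynomial factor of the postselection technique is replaced by a constant; otherwise a factor of order $n^{1/4}$ is unavoidable. When side information is allowed, a single-letter integral gives the order of the optimal factor for every channel and every $n$.

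## 1 Introduction

A standard way to analyze an exchangeable law $\mathbb P$ on $n$ coordinates is to replace it by a mixture of i.i.d. laws. A particularly strong form of this mean-field principle is an inequality between measures,

$$\mathbb P\le K\int Q^{\otimes n}\,\nu(\mathrm dQ),\tag{1}$$

where $\nu$ is a probability measure. Such a *de Finetti reduction* transfers the expectation of every nonnegative function, including arbitrarily small error probabilities, at the cost of a factor $K$. On a finite alphabet, the method of types gives (1) with $K$ polynomial in $n$. The quantum counterpart is the postselection technique [CKR09], which gives $K\le (n+1)^{d^2-1}$ in local dimension $d$ and is a basic tool of quantum cryptography and quantum Shannon theory. Without noise, polynomial growth is necessary in both cases.

Han and Niles-Weed [HNW24] showed that noise can remove the dependence on $n$ in a weaker sense. Their setting is the following.

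**Definition 1.1** (Permutation mixture and its domination constant). Let $\mathcal P$ be a class of distributions on a common space. For $P_1,\dots,P_n\in\mathcal P$, put

$$\mathbb P_n=\frac1{n!}\sum_{\pi\in S_n}\bigotimes_{i=1}^nP_{\pi(i)},\qquad \mathbb Q_n=\Big(\frac1n\sum_{j=1}^nP_j\Big)^{\otimes n}.$$

Let $\mathsf K_n(\mathcal P)$ be the infimum of all $K$ such that every such $\mathbb P_n$ satisfies (1) for some $\nu$. The components $Q$ may be arbitrary distributions. Put $\mathsf K(\mathcal P)=\sup_n\mathsf K_n(\mathcal P)$.

Under two conditions on $\mathcal P$, [HNW24] bounds $\chi^2(\mathbb P_n\|\mathbb Q_n)$ uniformly in $n$. Liang and Han [LH25] found the correct exponents for the Gaussian and Poisson families. These results leave three questions.

First, a $\chi^2$ bound turns an i.i.d. probability $\varepsilon$ into $O(\sqrt\varepsilon)$. Can one prove (1) with a constant instead? A mixture is needed here. If half of the $P_j$ are $N(1,1)$ and half are $N(-1,1)$, then sending half of the observations to each of $\pm\infty$ shows that $\sup \mathrm d\mathbb P_n/\mathrm d\mathbb Q_n\ge 2^n/\binom n{n/2}\asymp\sqrt n$.

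Second, exactly which channels are noisy enough?

Third, the existing arguments start by conditioning on the multiset of inputs. An entangled input has no such decomposition. Does the phenomenon survive?

This paper answers all three. The common method is to write the exchangeable object exactly as an average of tensor powers of *complex* measures or matrices, and then take absolute values.

### 1.1 Notation

We write $M_{b\times b'}$ for the complex $b\times b'$ matrices, $M_d=M_{d\times d}$, $\langle Y,Z\rangle=\operatorname{Tr}Y^*Z$ and $|X|=(X^*X)^{1/2}$. The Euclidean or Frobenius norm is $\|\cdot\|$, the operator norm is $\|\cdot\|_{\rm op}$, and the trace or $L^1$ norm is $\|\cdot\|_1$.

A *state* is a positive semidefinite matrix of trace one, a *test* is a matrix $0\le T\le I$, and a *quantum channel* is a completely positive trace-preserving map $\Lambda:M_d\to M_b$. We assume $d\ge2$. Integrals over spheres and balls use the uniform probability measure. The constants in $\lesssim$ are universal unless a dependence is stated.

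### 1.2 Main results

**Permutation mixtures.** We use the geometric quantities of [HNW24, LH25].

**Definition 1.2.** The *overlap matrix* of $P_1,\dots,P_n$, with densities $p_j$, is $A_{ij}=\int p_ip_j/\sum_lp_l$. It is doubly stochastic, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n\ge0$.

The *$\chi^2$ capacity* $\mathsf C(\mathcal P)$ is the supremum of $\operatorname{Tr}A-1$ over finite lists from $\mathcal P$.

Let $D_{1/2}(P,Q)=-2\log\int\sqrt{\mathrm dP\,\mathrm dQ}$. The *Rényi partition diameter* $\mathsf D_k(\mathcal P)$ is the infimum, over partitions of $\mathcal P$ into at most $k$ classes, of the largest $D_{1/2}$-diameter of a class.

**Theorem 1.3** (Pointwise domination). *For every class $\mathcal P$ the following hold.*

*(a) $\mathsf K(\mathcal P)<\infty$ if and only if $\mathsf C(\mathcal P)<\infty$ and $\mathsf D_1(\mathcal P)<\infty$.*

*(b) Let $r_0=1/1296$. If $\mathsf D_k(\mathcal P)<r_0$, then for all $n$,*

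$$\log\mathsf K_n(\mathcal P)\lesssim \mathsf C(\mathcal P)+\sum_{l=1}^{k-1}\big(1+\min\{\mathsf D_l(\mathcal P),\log n\}\big).$$

*(c) For every overlap matrix $A$ of a list from $\mathcal P$, we have $\mathsf K(\mathcal P)\ge\prod_{i\ge2}(1-\lambda_i(A))^{-1/2}$. In particular, $\log\mathsf K(\mathcal P)\ge\max\{\mathsf C(\mathcal P)/2,\ \mathsf D_1(\mathcal P)/4\}$.*

Thus the two sufficient conditions of [HNW24] characterize the stronger property (1). The sum in (b) is the covering-number integral through which [LH25] interprets its $\chi^2$ bounds. For the standard families, (b) and (c) match.

**Corollary 1.4.**

1. *For $\{N(\theta,1):|\theta|\le\mu\}$ with $\mu>0$, $\log\mathsf K=\Theta(\mu^2)$.*
2. *For $\{\mathrm{Poi}(\lambda):0\le\lambda\le M\}$ with $M\ge1$, $\log\mathsf K=\Theta(M)$.*
3. *For $\{N(\theta,I_p):\|\theta\|\le\mu\}$ with $p\ge3$ and $\mu\ge1$, $\log\mathsf K=\Theta_p(\mu^p)$.*

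**Entangled inputs.** Let $R$ be a finite-dimensional system that holds side information. A state on $R\otimes(\mathbb C^d)^{\otimes n}$ is *permutation-invariant* (PI) if it commutes with all permutations of the $n$ factors $\mathbb C^d$.

**Definition 1.5.** For a quantum channel $\Lambda$, let $\mathsf K_n^*(\Lambda)$ be the infimum of all $K$ with the following property. For every $R$ and every PI state $\rho$, there is a probability measure $\nu$ on pairs of states such that

$$(\mathrm{id}_R\otimes\Lambda^{\otimes n})(\rho)\le K\int\sigma_R\otimes\tau^{\otimes n}\,\nu(\mathrm d\sigma_R,\mathrm d\tau).\tag{2}$$

Let $\mathsf K_n(\Lambda)$ be the same quantity with $R$ trivial. The *complex Dobrushin coefficient* of $\Lambda$ is

$$\eta=\max\{\|\Lambda(X)\|_1:X\in M_d,\ \operatorname{Tr}X=0,\ \|X\|_1=1\}\in[0,1].$$

**Theorem 1.6** (Quantum dichotomy). *Let $\kappa=\max\{1-2\eta,\ (1-\eta)/2\}$. For every channel $\Lambda:M_d\to M_b$ and every $n$,*

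$$c_b\min\{n^{1/4},(1-\eta)^{-1/2}\}\le\mathsf K_n(\Lambda)\le\mathsf K_n^*(\Lambda)\le\kappa^{-(d^2-1)},$$

*where $c_b>0$ depends only on $b$. In particular, both constants are bounded in $n$ if and only if $\eta<1$.*

Inequality (2) bounds the trace distance to the mixture by $1-1/K$, which here is at most $2\eta(d^2-1)$. The erasure channel that retains each system with probability $k/n$ has $\eta=k/n$, so this is the rate of the finite de Finetti theorem of [CKMR07].

It matters that $X$ need not be Hermitian. The BB84 measurement, which measures a qubit in a random one of two Pauli bases, contracts trace distances between states by a factor $1/\sqrt2$. Nevertheless it has $\eta=1$.

**The exact order for every $n$.** With $\psi,\phi$ ranging over the Frobenius unit sphere of $M_d$, define

$$\mathsf V_n(\Lambda)=\binom{n+d^2-1}{n}\sup_\psi\int\|\Lambda(\psi\phi^*)\|_1^n\,\mathrm d\phi.$$

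The integrand involves a single use of the channel. Bounding it by one gives the constant of [CKR09].

**Theorem 1.7** (Single-letter formula). *For every channel $\Lambda:M_d\to M_b$ and every $n$,*

$$c_{d,b}\,\mathsf V_n(\Lambda)\le\mathsf K_n^*(\Lambda)\le\mathsf V_n(\Lambda),$$

*where $c_{d,b}>0$ depends only on $d$ and $b$.*

**Corollary 1.8.**

1. *For a measurement with finitely many rank-one effects, $\mathsf K_n$ and $\mathsf K_n^*$ are bounded if and only if distinct pure states have distinct outcome distributions. This covers the measurement of a qubit in a random one of the three Pauli bases.*
2. *For the BB84 measurement, $\mathsf K_n$ and $\mathsf K_n^*$ are both $\Theta(n^{1/4})$.*
3. *For the depolarizing channel $X\mapsto(1-\epsilon)X+\epsilon(\operatorname{Tr}X)I/d$, uniformly in $0\le\epsilon\le1/2$,*

$$\mathsf K_n^*=\Theta_d\big(\min\{n,1/\epsilon\}^{(d^2-1)/2}\big).$$

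The condition in the first item is the phase retrieval property; see [HMW13]. The second item shows that the exponent $1/4$ in Theorem 1.6 is optimal.

**Applications to permutation-invariant decisions.** The states $\tau$ in (2) need not be outputs of $\Lambda$. If a procedure has been analyzed only for i.i.d. *inputs*, the following result applies instead.

**Theorem 1.9** (Transfer of error probabilities). *Suppose $\eta<1$ and $0<\varepsilon\le1$. Let $T$ be a test that commutes with permutations and satisfies $\operatorname{Tr}[T\Lambda(\sigma)^{\otimes n}]\le\varepsilon$ for all states $\sigma$. Then for every state $\rho$ on $(\mathbb C^d)^{\otimes n}$, PI or not,*

$$\operatorname{Tr}[T\Lambda^{\otimes n}(\rho)]\le e\,\varepsilon\Big(\frac{2\log(e/\varepsilon)}{1-\eta}\Big)^{d^2-1}.$$

*If $\eta=1$, there are such tests $T_n$ and states $\rho_n$ for which $\varepsilon\to0$ while the left side tends to $1$.*

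Taking $T$ to be the failure event, we see that $\eta<1$ is exactly the condition under which every symmetric procedure that is consistent for i.i.d. sources, uniformly in the source, is consistent for arbitrary sources.

The last result concerns the quantum version of the noisy permutation channel [Mak20, TP23].

**Corollary 1.10.** *Encode half of a maximally entangled state of Schmidt rank $M$ into $n$ systems, permute them uniformly at random, apply $\Lambda^{\otimes n}$, and decode. The overlap with the original state is at most $\mathsf K_n^*(\Lambda)/M$. Hence, if $\eta<1$, only $O(1)$ qubits can be sent with constant fidelity, however large $n$ is.*

### 1.3 Related work

Finite de Finetti theorems usually approximate a small marginal of an exchangeable system [DF80, CKMR07]; see [JWX26] for recent sharp quantum rates. For the whole noisy system, bounded KL divergence on finite alphabets was proved in [TP23]. The general $\chi^2$ bounds are due to [HNW24], with refinements in [LH25, HNW26]. These works compare $\mathbb P_n$ with $\mathbb Q_n$ in an integrated sense. We take the overlap matrix and its spectral gap bound from [HNW24], and the partition diameters from [LH25]. Splitting the class into cells of small diameter was used in [HNSW25].

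On the quantum side, [LW17] gives state-dependent forms of the postselection technique, and [MYK+24] reduces the noiseless factor without side information to $O_d(n^{(d^2-1)/2})$. These factors remain polynomial in $n$.

The closest quantum work is [YBD26], which proves de Finetti theorems for *marginals* in the form of operator inequalities. That setting corresponds to noise that erases systems. Theorem 1.6 also covers channels with no erasure component, such as the Pauli measurement. We are not aware of an earlier necessary and sufficient condition, or of a formula such as Theorem 1.7.

Several ingredients have precedents. Signed i.i.d. representations of exchangeable laws are classical [JKY16]. Probability measures on complex intensities and amplitudes appear in the Poisson representation [GC77] and the positive $P$ representation [DG80]; Lemma 3.3 is a fixed-particle-number version of the latter. Lemma 2.3(ii) is a weak regularity argument in the style of [FK99]. The state in Section 3.3 is spin-squeezed [KU93]. The test in Section 3.4 uses the idea behind random purification and its application to tomography [TWZ25, PSTW25].

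### 1.4 Organization

Section 2 proves Theorem 1.3. Section 3, which is independent of Section 2, proves Theorems 1.6 and 1.7. Section 4 derives the applications, and Section 5 lists open questions. The examples and one integral identity are treated in the appendix.

## 2 Pointwise bounds for permutation mixtures

### 2.1 Upper bounds via a complex i.i.d. representation

Fix $P_1,\dots,P_n$. Define $\mathsf T:L^2(\sum_jP_j)\to\mathbb C^n$ by $(\mathsf Th)_j=\int h\,\mathrm dP_j$. Then $\mathsf T^*z=\sum_jz_jp_j/\sum_jp_j$ and $A=\mathsf T\mathsf T^*$. Expanding the square gives

$$\mathcal E(z):=z^*(I-A)z=\sum_j\int|z_j-\mathsf T^*z|^2\,\mathrm dP_j.\tag{3}$$

Cauchy–Schwarz gives $A_{ij}\ge e^{-D_{1/2}(P_i,P_j)}/n$. Since $A$ is doubly stochastic, it follows, as in [HNW24], that

$$1-\lambda_2(A)\ge\exp\big(-\max_{i,j}D_{1/2}(P_i,P_j)\big).\tag{4}$$

Consider a partition of $[n]$ into nonempty cells $I_1,\dots,I_k$ of sizes $n_1\ge\dots\ge n_k$. Let $\Pi$ be the orthogonal projection that subtracts the mean within each cell. Call the partition *regular* if

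$$\|\Pi A\Pi\|_{\rm op}\le r_0,\qquad \|\Pi Az\|^2\le r_0\,\mathcal E(z)\quad\text{whenever }\Pi z=0.\tag{5}$$

Let $z_1,\dots,z_k$ be independent and uniform on the unit circle. We also write $z\in\mathbb C^n$ for the vector equal to $z_c$ on $I_c$. Put

$$\mathcal I=\Big(\prod_{c=2}^ke\sqrt{n_c}\Big)\,\mathbb E\,e^{-\mathcal E(z)/4}.$$

**Lemma 2.1.** *For a regular partition, $\mathbb P_n$ satisfies (1) with $K\le e^{648\,\mathsf C(\mathcal P)}\,\mathcal I$.*

**Lemma 2.2.** *For any partition into $k$ cells, $\log\mathcal I\lesssim\sum_{l=1}^{k-1}(1+\min\{\mathsf D_l(\mathcal P),\log n\})$.*

**Lemma 2.3.** *(i) A partition whose cells have $D_{1/2}$-diameter at most $r_0$ is regular. (ii) If $\mathsf C(\mathcal P)$ and $\mathsf D_1(\mathcal P)$ are finite, there is a regular partition whose number of cells is bounded in terms of these two quantities.*

Lemmas 2.1, 2.2 and 2.3(i) give Theorem 1.3(b). With Lemma 2.3(ii) in place of (i), they give sufficiency in Theorem 1.3(a).

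*Proof of Lemma 2.1.* We first treat one cell, of size $m$. Let $\omega_j=2e^{i\theta_j}$, where the $\theta_j$ are independent with density $(1+\cos\theta)/2\pi$. Then $\mathbb E\omega_j=1$ and $\mathbb E\omega_j^l=0$ for $l\ge2$. Let $\alpha$ be independent of them, with density

$$\frac1{2\pi}\Big(1+2\sum_{l=1}^mb_l\cos l\alpha\Big),\qquad b_l=\frac{(m-l)!}{m!}\Big(\frac m9\Big)^l.$$

This density is nonnegative, because $m!/(m-l)!\ge(m/e)^l$ implies $b_l\le3^{-l}$. Put $U_j=9e^{i\alpha}(\omega_j-\frac1m\sum_l\omega_l)$.

Let $x\in\mathbb C^m$ have mean $x_0$, and let $\delta_j=x_j-x_0$. Then $\mathbb E(\sum_j\omega_j\delta_j)^l=l!\,e_l(\delta)$, where $e_l$ is the elementary symmetric polynomial. Therefore

$$\mathbb E\Big(\frac1m\sum_j(1+U_j)x_j\Big)^m=\sum_{l=0}^m\binom mlx_0^{m-l}\frac{(m-l)!}{m!}\,l!\,e_l(\delta)=\prod_jx_j.\tag{6}$$

Make this construction independently in each cell, and put $w_j=z_c(1+U_j)$ for $j\in I_c$. Averaging against $\prod_c\bar z_c^{\,n_c}$ extracts the terms of degree $n_c$ in each cell. So (6) gives

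$$\prod_{j=1}^nx_j=\gamma\,\mathbb E\Big[\prod_c\bar z_c^{\,n_c}\Big(\frac1n\sum_jw_jx_j\Big)^n\Big],\qquad\gamma=\frac{n^n}{n!}\prod_c\frac{n_c!}{n_c^{n_c}}.$$

The sequence $m!e^m/m^m$ is increasing and at most $e\sqrt m$. Hence $\gamma\le\prod_{c\ge2}e\sqrt{n_c}$.

Substitute $x_j=\sum_it_ip_j(y_i)$ and compare coefficients of $t_1\cdots t_n$. This shows that the density of $\mathbb P_n$ is

$$\gamma\,\mathbb E\Big[\prod_c\bar z_c^{\,n_c}\prod_{i=1}^nq_w(y_i)\Big],\qquad q_w=\frac1n\sum_jw_jp_j.\tag{7}$$

Taking absolute values proves (1), with components $|q_w|/\|q_w\|_1$ and with $K=\gamma\,\mathbb E\|q_w\|_1^n$.

It remains to bound this expectation. Write $w=z+u$. By Cauchy–Schwarz,

$$\|q_w\|_1^2\le\int\frac{|q_w|^2}{\frac1n\sum_jp_j}=\frac{w^*Aw}n.$$

Since $\|z\|^2=n$ and $t\le e^{t-1}$, we obtain

$$\|q_w\|_1^n\le\Big(\frac{w^*Aw}{n}\Big)^{n/2}\le\exp\Big(-\tfrac12\mathcal E(z)+\operatorname{Re}z^*Au+\tfrac12u^*Au\Big).\tag{8}$$

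Condition on $z$ and on the angles $\alpha_c$. Then $u=\Pi\zeta$, where the variables $\zeta_j=9z_ce^{i\alpha_c}(\omega_j-1)$ are independent and centered, and each lies on a circle of diameter $36$. Hoeffding's lemma gives $\mathbb Ee^{\operatorname{Re}a^*u}\le e^{162\|\Pi a\|^2}$ for all $a\in\mathbb C^n$. By (5),

$$\mathbb Ee^{2\operatorname{Re}z^*Au}\le e^{648\|\Pi Az\|^2}\le e^{\mathcal E(z)/2}.$$

Let $G$ be an independent standard complex Gaussian vector. Using (5) again,

$$\mathbb Ee^{u^*Au}=\mathbb Ee^{2\operatorname{Re}G^*A^{1/2}u}\le\mathbb Ee^{648\|\Pi A^{1/2}G\|^2}=\det(I-648\,\Pi A\Pi)^{-1}\le e^{1296\operatorname{Tr}\Pi A\Pi}.$$

Since $\Pi\mathbf 1=0$, we have $\operatorname{Tr}\Pi A\Pi\le\operatorname{Tr}A-1\le\mathsf C(\mathcal P)$. Applying Cauchy–Schwarz to (8) now gives

$$\mathbb E\|q_w\|_1^n\le e^{648\,\mathsf C(\mathcal P)}\,\mathbb Ee^{-\mathcal E(z)/4}.\qquad\blacksquare$$

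**Remark 2.4.** Minkowski's inequality in (7) gives $\sqrt{1+\chi^2(\mathbb P_n\|\mathbb Q_n)}\le\gamma\,\mathbb E(w^*Aw/n)^{n/2}$. The same proof therefore recovers the exponential $\chi^2$ upper bounds of [LH25] for the families in Corollary 1.4.

*Proof of Lemma 2.2.* If $k=1$, then $\mathcal I=1$. For $k\ge2$ we bound $\mathcal E$ from below by quadratic forms on trees.

Choose a uniformly random representative $j(c)$ from each cell, and put $E_c=\int|z_c-\mathsf T^*z|^2\,\mathrm dP_{j(c)}$. By (3), $\mathcal E(z)$ is the average of $\sum_cn_cE_c$ over this choice. By Jensen's inequality, it suffices to bound $\mathbb E_z\exp(-\frac14\sum_cn_cE_c)$ for fixed representatives.

Let $p,p'$ be the densities of the representatives of cells $c,c'$. Pointwise minimization over the value of $\mathsf T^*z$, followed by Cauchy–Schwarz, gives

$$E_c+E_{c'}\ge|z_c-z_{c'}|^2\int\frac{pp'}{p+p'}\ge\tfrac12e^{-D_{1/2}(p,p')}|z_c-z_{c'}|^2.\tag{9}$$

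Let $S=\lfloor\log_2(k-1)\rfloor$. For each level $0\le s\le S$, fix a partition of $\mathcal P$ into at most $2^s$ classes of diameter at most $\mathsf D_{2^s}+1$. For $c\ge2$, let $s(c)$ be the largest level at which the representative of $c$ shares its class with that of an earlier cell. Let $c^-<c$ be the latest such cell at that level. Two properties follow.

- At most $2^{s+1}$ cells have $s(c)=s$. For $s<S$, each of them is the first in its class at level $s+1$. For $s=S$, use $k-1<2^{S+1}$.
- At each level, a given cell equals $c^-$ for at most one $c$.

Put $t_c=2^{s(c)-S-2}$. By the second property and $n_c\le n_{c^-}$, the coefficient of $E_v$ in $\sum_{c\ge2}t_cn_c(E_c+E_{c^-})$ is at most $(\frac14+\frac12)n_v$. Together with (9), this yields

$$\sum_cn_cE_c\ge\sum_{c\ge2}a_cn_c|z_c-z_{c^-}|^2,\qquad a_c=\tfrac12t_c\exp\big(-\mathsf D_{2^{s(c)}}-1\big).$$

The ratios $z_c/z_{c^-}$ are independent and uniform, and $\mathbb Ee^{-x|z_1-1|^2}\lesssim\min\{1,x^{-1/2}\}$. Each $c\ge2$ therefore contributes a factor $O(\min\{\sqrt n,a_c^{-1/2}\})$ to $\mathcal I$. By the first property,

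$$\log\mathcal I\lesssim\sum_{s=0}^S2^s\big(1+S-s+\min\{\mathsf D_{2^s},\log n\}\big).$$

Since $\mathsf D_l$ is nonincreasing and $2^S\le k-1$, the claim follows. $\blacksquare$

*Proof of Lemma 2.3.* (i) By (4), the overlap matrix formed from the distributions of a single cell has second eigenvalue at most $r_0$. Equivalently, for all $h$ and all constants $a_c$,

$$\sum_{j\in I_c}|(\Pi\mathsf Th)_j|^2\le r_0\sum_{j\in I_c}\int|h-a_c|^2\,\mathrm dP_j.$$

Sum over $c$. The choice $a_c=0$ gives $\|\Pi A\Pi\|_{\rm op}=\|\Pi\mathsf T\|_{\rm op}^2\le r_0$. The choice $h=\mathsf T^*z$, $a_c=z_c$ gives the second inequality in (5), by (3).

(ii) Put $\delta=e^{-\mathsf D_1(\mathcal P)}$. It suffices to achieve $\|\Pi A\Pi\|_{\rm op}\le r_0\delta$. Indeed, if $z'$ is $z$ minus its global mean, then (4) gives

$$\|\Pi Az\|^2=\|\Pi Az'\|^2\le r_0\delta\|z'\|^2\le r_0\,\mathcal E(z).$$

We use [BL06, Lemma 3.3], in the following special case. If $B$ is real and positive semidefinite, its absolute row sums are at most $4$, and $\mathbf 1_J^*B\mathbf 1_J\le\alpha|J|$ for all $J\subseteq[n]$, where $\alpha\le1$, then $\|B\|_{\rm op}\lesssim\alpha\log(e/\alpha)$. The hypothesis on pairs of disjoint sets in that lemma follows here from Cauchy–Schwarz.

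The matrix $B=\Pi A\Pi$ has absolute row sums at most $4$. So there is $\alpha=\alpha(\delta)>0$ such that, whenever $\|B\|_{\rm op}>r_0\delta$, some $v=\Pi\mathbf 1_J$ satisfies $v^*Av>\alpha|J|\ge\alpha\|v\|^2$.

In that case, split every cell by $J$. The new projection $\Pi'$ satisfies $\Pi-\Pi'\ge vv^*/\|v\|^2$, so $\operatorname{Tr}\Pi A\Pi$ decreases by more than $\alpha$. Starting from one cell, this process stops with at most $2^{\mathsf C(\mathcal P)/\alpha}$ cells. $\blacksquare$

### 2.2 Lower bounds via the central limit theorem

Fix $P_1,\dots,P_m$ with overlap matrix $A$ and average density $\bar p$. Quantizing the observations preserves (1). Along a suitable increasing sequence of finite partitions, the quantized overlap matrices converge to $A$, by martingale convergence for the bounded functions $p_j/\bar p$. We may therefore assume that the alphabet is finite and $\bar p>0$.

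Repeat each $P_j$ exactly $n/m$ times, and let $N$ be the vector of counts. Under $\mathbb P_n$ and $\mathbb Q_n$, the vector $(N-n\bar p)/\sqrt n$ converges to centered Gaussians $G_1$ and $G_0$, with covariances

$$\Sigma_1=\operatorname{diag}(\bar p)-\frac1m\sum_jp_jp_j^\top,\qquad\Sigma_0=\operatorname{diag}(\bar p)-\bar p\bar p^\top.$$

Conjugating by $\operatorname{diag}(\bar p)^{-1/2}$ shows that $\det\Sigma_1/\det\Sigma_0=\prod_{i\ge2}(1-\lambda_i(A))$ on the sum-zero subspace.

Let $E=\{\|N-n\bar p\|\le\epsilon\sqrt n\}$. For any sequence of distributions $Q_n$,

$$\limsup_nQ_n^{\otimes n}(E)\le\Pr(\|G_0\|\le\epsilon).$$

To see this, pass to a subsequence. If $\sqrt n\|Q_n-\bar p\|\to\infty$, use Chebyshev's inequality. If $\sqrt n(Q_n-\bar p)$ converges, use the central limit theorem and Anderson's inequality.

Thus $\mathsf K(\mathcal P)\ge\Pr(\|G_1\|\le\epsilon)/\Pr(\|G_0\|\le\epsilon)$. Letting $\epsilon\to0$ proves the product bound in (c).

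This product is at least $e^{(\operatorname{Tr}A-1)/2}$. For $m=2$ we also have $1-\lambda_2=\int 2p_1p_2/(p_1+p_2)\le e^{-D_{1/2}(P_1,P_2)/2}$. This proves the rest of (c) and necessity in (a), and completes the proof of Theorem 1.3.

## 3 Bounds for permutation-invariant quantum states

### 3.1 Preliminaries

Put $D=d^2$ and $g=\binom{n+D-1}n$. Identify $\mathbb C^d\otimes\mathbb C^d$ with $M_d$, so that the partial trace of $|\psi\rangle\langle\phi|$ is $\psi\phi^*$. We use three standard facts; see [CKMR07] for the first two.

First, a PI state $\rho$ has a purification $\Psi\in R'\otimes\mathrm{Sym}^n(M_d)$, where $R'=R\otimes R$. One may take $\Psi=\sqrt\rho$, viewed as a vector.

Second, the projection onto $\mathrm{Sym}^n(M_d)$ equals $g\int|\psi\rangle\langle\psi|^{\otimes n}\mathrm d\psi$. Hence, with $a_\psi=(I\otimes\langle\psi|^{\otimes n})\Psi\in R'$,

$$\Psi=g\int a_\psi\otimes\psi^{\otimes n}\,\mathrm d\psi,\qquad g\int\|a_\psi\|^2\,\mathrm d\psi=1.$$

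The left side of (2) is then a partial trace of

$$\Omega=g^2\iint a_\psi a_\phi^*\otimes\Lambda(\psi\phi^*)^{\otimes n}\,\mathrm d\psi\,\mathrm d\phi.\tag{10}$$

Third, for uniform $\phi$, the variable $s=1-|\langle\phi,\psi\rangle|^2$ has distribution function $s^{D-1}$. The substitution $t=\lambda s$ gives, for $0<\lambda\le1$,

$$g\int_0^1(1-\lambda s)^n\,\mathrm d(s^{D-1})\le\lambda^{-(D-1)}g\int_0^1(1-t)^n\,\mathrm d(t^{D-1})=\lambda^{-(D-1)}.\tag{11}$$

Write $\Lambda(X)=\sum_{l=1}^{bd}K_lXK_l^*$, and put $\Phi_\psi=[K_1\psi,\dots,K_{bd}\psi]\in M_{b\times b'}$, where $b'=bd^2$. The map $\psi\mapsto\Phi_\psi$ is a linear isometry, and $\Phi_\psi\Phi_\phi^*=\Lambda(\psi\phi^*)$. For unit $\psi,\phi$, define

$$f(\psi,\phi)=\|\Lambda(\psi\phi^*)\|_1,\qquad\beta(\psi,\phi)=\min_{W\in U(b)}\|W\Phi_\psi-\Phi_\phi\|=\sqrt{2-2f(\psi,\phi)}.$$

The function $\beta$ is a pseudometric. It is at most the projective distance $\operatorname{dist}(\psi,\phi)=\min_{|z|=1}\|z\psi-\phi\|$, and $s\le\operatorname{dist}^2\le2s$.

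### 3.2 Upper bounds via a complex Dobrushin inequality

The first lemma is the matrix version of taking absolute values in (7).

**Lemma 3.1.** *Suppose a state has the form $\int x_ty_t^*\otimes X_t^{\otimes n}\,\mathrm dt$, for vectors $x_t,y_t$, matrices $X_t\in M_b$ and a positive measure $\mathrm dt$. Then it is dominated as in (2), with*

$$K=\tfrac12\int(\|x_t\|^2+\|y_t\|^2)\,\|X_t\|_1^n\,\mathrm dt.$$

*Proof.* The singular value decomposition gives $X=YZ^*$ with $YY^*=|X^*|$ and $ZZ^*=|X|$. Apply $FG^*+GF^*\le FF^*+GG^*$ to $F=x\otimes Y^{\otimes n}$ and $G=y\otimes Z^{\otimes n}$. The state is Hermitian, so it is at most

$$\tfrac12\int\big(x_tx_t^*\otimes|X_t^*|^{\otimes n}+y_ty_t^*\otimes|X_t|^{\otimes n}\big)\,\mathrm dt.$$

Normalizing the factors proves the claim. $\blacksquare$

Applied to (10), the lemma gives $\mathsf K_n^*\le\mathsf V_n$, which is the upper bound in Theorem 1.7. To bound $\mathsf V_n$, we must pass from orthogonal pairs, which $\eta$ controls, to nearly parallel pairs.

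**Lemma 3.2.** *For all unit $\psi,\phi\in M_d$, we have $f(\psi,\phi)\le\eta+(1-\eta)|\langle\phi,\psi\rangle|$.*

*Proof.* We may assume that $c=\langle\phi,\psi\rangle\in[0,1)$. Choose $a\in[0,1)$ with $c=2a/(1+a^2)$, and put $u=\psi-a\phi$ and $v=\phi-a\psi$. Then

$$\langle v,u\rangle=0,\qquad\|u\|^2=\|v\|^2=(1+a^2)(1-c^2),\qquad(1+a)^2=(1+a^2)(1+c).$$

Choose a unitary $W$ such that $\Delta=W\Phi_\psi-\Phi_\phi$ satisfies $\|\Delta\|^2=2-2f(\psi,\phi)$. The Möbius transform $W'=(W-a)(I-aW)^{-1}$ is also unitary. Since $(I-aW)\Phi_\psi=\Phi_u-a\Delta$ and $(W-a)\Phi_\psi=\Phi_v+\Delta$, we have

$$W'\Phi_u-\Phi_v=\Delta+aW'\Delta.$$

The matrix $uv^*$ is traceless and has trace norm at most $\|u\|^2$. Therefore

$$2(1-\eta)\|u\|^2\le2\|u\|^2-2\|\Lambda(uv^*)\|_1\le\|W'\Phi_u-\Phi_v\|^2\le(1+a)^2\big(2-2f(\psi,\phi)\big).$$

This simplifies to $(1-\eta)(1-c)\le1-f(\psi,\phi)$. $\blacksquare$

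Since $1-|\langle\phi,\psi\rangle|\ge s/2$, the lemma gives

$$f(\psi,\phi)\le1-\tfrac12(1-\eta)s.\tag{12}$$

By (11), $\mathsf K_n^*\le\mathsf V_n\le(2/(1-\eta))^{D-1}$.

For small $\eta$ we use a second representation, which is proved in Appendix A.1.

**Lemma 3.3.** *Let $B_\chi$ be the unit ball of the complex orthogonal complement of $\chi$. Every operator $Z$ on $\mathrm{Sym}^n(\mathbb C^D)$ satisfies*

$$Z=g^2\int_{\|\chi\|=1}\langle\chi^{\otimes n},Z\chi^{\otimes n}\rangle\int_{B_\chi}|\chi+\xi\rangle\langle\chi-\xi|^{\otimes n}\,\mathrm d\xi\,\mathrm d\chi.$$

Applying this to each block of $|\Psi\rangle\langle\Psi|$ gives

$$\Omega=g^2\iint a_\chi a_\chi^*\otimes\Lambda\big((\chi+\xi)(\chi-\xi)^*\big)^{\otimes n}\,\mathrm d\xi\,\mathrm d\chi.$$

The variable $t=\|\xi\|^2$ has distribution function $t^{D-1}$. By Lemma 3.2 and homogeneity,

$$\big\|\Lambda\big((\chi+\xi)(\chi-\xi)^*\big)\big\|_1\le\eta(1+t)+(1-\eta)(1-t)=1-(1-2\eta)t.$$

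Lemma 3.1 and (11) now give $\mathsf K_n^*\le(1-2\eta)^{-(D-1)}$ for $\eta<1/2$. This completes the upper bound in Theorem 1.6.

### 3.3 Lower bounds via a squeezed state

In this subsection, constants depend only on $b$.

**Lemma 3.4.** *Suppose $\zeta:=2b\sqrt{1-\eta}\le1/10$ and $n\ge n_0(b)$. There is a PI state $\rho$ such that, for every $t\ge1$, some test $T$ commuting with permutations satisfies*

$$\operatorname{Tr}[T\Lambda^{\otimes n}(\rho)]\ge1-O(t^{-2}+n^{-1/4}),\qquad\sup_\tau\operatorname{Tr}[T\tau^{\otimes n}]\lesssim t\big(n^{-1/4}+\sqrt{1-\eta}\big).$$

Taking $t$ to be a large constant proves the lower bound in Theorem 1.6. The cases $\zeta>1/10$ and $n=O(1)$ follow from $\mathsf K_n\ge1$.

*Proof.* We find an observable that the channel transmits almost without noise, and then reduce its fluctuations using entanglement.

*The observable.* Factor a maximizer in the definition of $\eta$ as $u_0v_0^*$, with $u_0,v_0$ orthonormal in $M_d$. Choose a unitary $W$ such that $\Delta=W\Phi_{u_0}-\Phi_{v_0}$ has $\|\Delta\|^2=2(1-\eta)$. Multiply $W$ and $v_0$ by a common phase, so that every eigenvalue of $W$ is at angle at least $\pi/b$ from $-1$.

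Then $X=i(I-W)(I+W)^{-1}$ is Hermitian, with $\|X\|_{\rm op}\le b$. Define the orthonormal pair $u=(u_0+v_0)/\sqrt2$, $v=i(u_0-v_0)/\sqrt2$. Applying $X(I+W)=i(I-W)$ to $\Phi_{u_0}$ gives

$$\|X\Phi_u-\Phi_v\|=\|(X+i)\Delta\|/\sqrt2\le\zeta.$$

Let $J$ be the restriction of $\psi\mapsto\Phi_\psi$ to $\operatorname{span}(u,v)$. Put $B=J^*XJ$, $G=J^*X(I-JJ^*)XJ$ and $a=\langle u,Bu\rangle$. Then

$$J^*(X-a)^2J=(B-a)^2+G,\qquad0\le G\le2\zeta^2I+2b^2|v\rangle\langle v|,\qquad|\langle v,Bu\rangle|\ge0.9.$$

Write $u=\sqrt{1-p}\,e_0+\sqrt p\,e_1$ in an eigenbasis of $B$, and let $\gamma\le2b$ be the gap between the eigenvalues. Since $p(1-p)\gamma^2=|\langle v,Bu\rangle|^2$, we have $p(1-p)\gtrsim1$.

*The state.* Let $h(l)=(1-n^{-1/4}|l-np|)_+$, and define the unit vector

$$\Psi=Z^{-1/2}\sum_{x\in\{0,1\}^n}h(|x|)\sqrt{p^{|x|}(1-p)^{n-|x|}}\;e_{x_1}\otimes\dots\otimes e_{x_n}.$$

Let $\rho$ be its marginal on $(\mathbb C^d)^{\otimes n}$. The binomial local limit theorem gives $Z\gtrsim n^{-1/4}$. Up to a phase, $v=\sqrt p\,e_0-\sqrt{1-p}\,e_1$. So, with $S\sim\mathrm{Bin}(n-1,p)$, the expectation of $|v\rangle\langle v|$ at any one site is

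$$\frac{p(1-p)}Z\,\mathbb E\big(h(S+1)-h(S)\big)^2\lesssim n^{-1/2}.\tag{13}$$

Here we used that the increment is at most $n^{-1/4}$, and is nonzero with probability $O(n^{-1/4})$.

Measure $X$ on every output, obtaining $Y_1,\dots,Y_n\in[-b,b]$. On each basis vector in the support of $\Psi$, the operator $\sum_i(B_i-a)$ has eigenvalue of modulus at most $\gamma n^{1/4}$. Therefore, by (13),

$$\mathbb E\Big(\sum_i(Y_i-a)\Big)^2=\Big\|\sum_i(B_i-a)\Psi\Big\|^2+\sum_i\langle\Psi,G_i\Psi\rangle\lesssim\sqrt n+n(1-\eta)=:L^2.$$

Also by (13), the two-site marginals of $\Psi$ are within $O(n^{-1/4})$ of $|u\rangle\langle u|^{\otimes2}$ in trace norm. Under the input $u$, the mean of $(Y_1-a)^2$ is at least $0.81$. Hence $V=\frac1n\sum_i(Y_i-a)^2$ has mean at least $0.81-O(n^{-1/4})$ and variance $O(n^{-1/4})$.

Let $T$ be the projection onto the event

$$\Big\{\Big|\sum_i(Y_i-a)\Big|\le tL,\quad V\ge\tfrac12\Big\}.$$

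Chebyshev's inequality gives the first claim.

*I.i.d. states.* Under $\tau^{\otimes n}$, the $Y_i$ are i.i.d. We may assume $tL\le n/4$, since otherwise the second claim is trivial. There are three cases.

- If $\operatorname{Var}Y_1\ge1/8$, the Berry–Esseen theorem bounds the probability of the event by $O(tL/\sqrt n)$.
- If $|\mathbb EY_1-a|>1/2$, the first condition has probability $O(1/n)$.
- Otherwise $\mathbb EV\le3/8$, and the second condition has probability $O(1/n)$. $\blacksquare$

### 3.4 A matching lower bound with side information

We now prove $\mathsf K_n^*\gtrsim\mathsf V_n$. Constants depend only on $d$ and $b$. The plan is to superpose many tensor powers that are close in $\beta$, and to test for the coherence between them. Put $m=bb'$ and $r=1/(10\sqrt n)$.

**Step 1: a packing.** Let $v_n$ be the supremum of the measures of $\beta$-balls of radius $r$. Take points in a $\beta$-ball of radius $lr$ whose pairwise $\beta$-distances exceed $r$. They lift to points $W\Phi_\phi$ in a Euclidean ball of radius $lr$ in $M_{b\times b'}$, and the lifts are still $r$-separated. Hence the $\beta$-ball has measure at most $(2l+1)^{2m}v_n$.

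Now $f^n\le e^{-n\beta^2/2}$ everywhere, and $f^n\ge1/2$ when $\beta\le r$. Summing over shells gives

$$\mathsf V_n\asymp n^{D-1}v_n.\tag{14}$$

Choose a $\beta$-ball of radius $r$ and measure at least $v_n/2$, with center $\psi_0$. In it, choose a maximal set $\psi_1,\dots,\psi_N$ that is $n^{-1/2}$-separated for $\operatorname{dist}$. A $\operatorname{dist}$-ball of radius $n^{-1/2}$ has measure at most $n^{-(D-1)}$, so $N\gtrsim\mathsf V_n$.

Write $\Phi_j=\Phi_{\psi_j}$. Let $W_j$ be a unitary with $\langle W_j\Phi_0,\Phi_j\rangle=f(\psi_0,\psi_j)$. Then

$$\|W_j\Phi_0-\Phi_j\|\le r,\qquad\big\|(W_j^*\Phi_j)^{\otimes n}-\Phi_0^{\otimes n}\big\|\le r\sqrt n=0.1.\tag{15}$$

**Step 2: a localizing test.** Put $g'=\binom{n+m-1}n$ and $L=\sqrt{200m}$. Let $\mathcal W$ be the set of unit $\chi\in M_{b\times b'}$ such that $\|\chi-\Phi_0U\|\le L/\sqrt n$ for some $U\in U(b')$. We claim that there is a test $H$ on $(\mathbb C^b)^{\otimes n}$ with

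$$\operatorname{Tr}[H(YZ^*)^{\otimes n}]=g'\int_{\mathcal W}\langle Z,\chi\rangle^n\langle\chi,Y\rangle^n\,\mathrm d\chi\qquad\text{for all }Y,Z\in M_{b\times b'}.\tag{16}$$

Let $P$ project onto $\mathrm{Sym}^n(\mathbb C^b\otimes\mathbb C^{b'})$, and put $\Theta=g'\int_{\mathcal W}|\chi\rangle\langle\chi|^{\otimes n}\mathrm d\chi$. Then $0\le\Theta\le P$, and $\Theta$ commutes with every $I\otimes U^{\otimes n}$. By Schur–Weyl duality, $\Theta=\sum_{\pi\in S_n}H_\pi\otimes\pi$ for some operators $H_\pi$.

Since $(I\otimes\pi)P=(\pi^{-1}\otimes I)P$, we get $\Theta=P(H\otimes I)P$ with $H=\sum_\pi H_\pi\pi^{-1}$. This identity gives (16). It persists if we replace $H$ by its Hermitian part and average over conjugation by permutations. As $b'\ge b$, every PI state on $(\mathbb C^b)^{\otimes n}$ has a purification in the range of $P$. Thus the averaged $H$ satisfies $0\le H\le I$, which proves the claim.

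Under the probability density $g'|\langle\chi,\Phi_0\rangle|^{2n}$, the variable $1-|\langle\chi,\Phi_0\rangle|^2$ has the law $\mathrm{Beta}(m-1,n+1)$. So $\operatorname{dist}(\chi,\Phi_0)^2$ has mean at most $2m/n$, and Markov's inequality gives

$$\|H^{1/2}\Phi_0^{\otimes n}\|^2\ge0.99.\tag{17}$$

**Step 3: the state and the test.** With $R=\mathbb C^N$, define

$$\rho=\frac1N\sum_{j,k}|j\rangle\langle k|\otimes(\psi_j\psi_k^*)^{\otimes n},\qquad T=\frac1N\sum_{j,k}|j\rangle\langle k|\otimes W_j^{\otimes n}H\,(W_k^*)^{\otimes n}.$$

Then $\rho$ is a PI state and $T\ge0$. By (15) and (17),

$$\operatorname{Tr}\big[T(\mathrm{id}\otimes\Lambda^{\otimes n})(\rho)\big]=\Big\|H^{1/2}\frac1N\sum_k(W_k^*\Phi_k)^{\otimes n}\Big\|^2\ge\frac12.\tag{18}$$

On the other hand, let $x\in\mathbb C^N$ be a unit vector, and write a given state $\tau$ as $YY^*$ with $Y\in M_{b\times b'}$. Put $c_k(\chi)=|\langle W_k\chi,Y\rangle|^n$. By (16) and Cauchy–Schwarz,

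$$\operatorname{Tr}[T(xx^*\otimes\tau^{\otimes n})]=\frac{g'}N\int_{\mathcal W}\Big|\sum_kx_k\langle W_k\chi,Y\rangle^n\Big|^2\mathrm d\chi\le\frac{g'}N\int_{\mathcal W}\Big(\sum_k|x_k|^2c_k\Big)\Big(\sum_kc_k\Big)\mathrm d\chi.$$

For $\chi\in\mathcal W$, each $W_k\chi$ is within $(L+1)/\sqrt n$ of $\Phi_kU$, for the same unitary $U$. The points $\Phi_kU$ are $n^{-1/2}$-separated for $\operatorname{dist}$. Hence at most $(2l+2L+3)^{2m}$ indices $k$ satisfy $\operatorname{dist}(W_k\chi,Y)\le l/\sqrt n$. Since $c_k\le\exp(-n\operatorname{dist}(W_k\chi,Y)^2/2)$, it follows that $\sum_kc_k\lesssim1$ on $\mathcal W$.

Moreover, $g'\int c_k\,\mathrm d\chi\le2^{m-1}$, by (11) in dimension $m$ with $\lambda=1/2$. So $T$ has expectation $O(1/N)$ under every mixture of the form in (2). Comparing with (18) gives $\mathsf K_n^*\gtrsim N\gtrsim\mathsf V_n$. This completes the proof of Theorem 1.7.

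## 4 Applications to permutation-invariant decisions

In the classical setting, (1) immediately gives

$$\mathbb E_{P_1\otimes\cdots\otimes P_n}T\le\mathsf K(\mathcal P)\sup_Q\mathbb E_{Q^{\otimes n}}T$$

for every symmetric function $T\ge0$. Under the conditions of Theorem 1.3, a symmetric test of level $\varepsilon$ for i.i.d. data therefore has level $O(\varepsilon)$ in the compound model. We turn to the quantum statements.

*Proof of Theorem 1.9.* Since $T$ commutes with permutations, we may symmetrize $\rho$ and use (10) with scalar $a_\psi$. Put

$$k(\psi,\phi)=\operatorname{Tr}[T\Lambda(\psi\phi^*)^{\otimes n}]=\big\langle T^{1/2}\Phi_\phi^{\otimes n},\,T^{1/2}\Phi_\psi^{\otimes n}\big\rangle.$$

Cauchy–Schwarz gives $|k|\le\varepsilon$, and Hölder's inequality gives $|k|\le f^n$. For $0<\delta\le1$, inequality (12) then implies

$$|k|\le\varepsilon^{1-\delta}f^{\delta n}\le\varepsilon^{1-\delta}\big(1-\tfrac12\delta(1-\eta)s\big)^n.$$

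Insert this in (10), use $|a_\psi a_\phi|\le\frac12(|a_\psi|^2+|a_\phi|^2)$, and apply (11). We obtain

$$\operatorname{Tr}[T\Lambda^{\otimes n}(\rho)]\le\varepsilon^{1-\delta}\Big(\frac2{\delta(1-\eta)}\Big)^{D-1}.$$

The choice $\delta=1/\log(e/\varepsilon)$ proves the first claim. The converse is Lemma 3.4 with $t=n^{1/8}$. $\blacksquare$

*Proof of Corollary 1.10.* Let $R$ be the retained half of the entangled state. After the random permutation the joint state is PI, so (2) applies. The mixture in (2) is separable between $R$ and the outputs, and it remains so after decoding. A separable state has overlap at most $1/M$ with a maximally entangled state of Schmidt rank $M$. $\blacksquare$

## 5 Discussion

Theorems 1.3 and 1.6 settle when the domination constant is bounded. Three quantitative questions remain open.

**A determinant formula for every class.** Theorem 1.3(b) is effective when $\mathcal P$ has a moderate covering number. For general classes, Lemma 2.3(ii) gives only a bound that is doubly exponential in the capacity. It is natural to ask whether Theorem 1.3(c) always gives the right order of $\log\mathsf K(\mathcal P)$.

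**Removing the input dimension.** The classical theorem allows arbitrary alphabets, whereas the quantum theorems use a finite input dimension. By Corollary 1.8, the exponent $d^2-1$ in Theorem 1.6 cannot be lowered below $(d^2-1)/2$ for $\mathsf K_n^*$ in general. For a particular channel, a quantum $\chi^2$ capacity might replace it.

**Growth without side information.** When $\eta=1$, we know that $n^{1/4}\lesssim_b\mathsf K_n\le\mathsf V_n$. We have not determined the order of $\mathsf K_n$ for every such channel.

## A Deferred proofs

### A.1 Proof of Lemma 3.3

Let $G,G'$ be independent standard complex Gaussian vectors in $\mathbb C^D$. Then

$$\mathbb E\exp\big(\langle G,x\rangle+\langle y,G\rangle+\langle x',G+G'\rangle+\langle G-G',y'\rangle\big)=\exp\big(\langle y,x\rangle+\langle x',x\rangle+\langle y,y'\rangle\big).$$

Compare the terms of degree $n$ in each of $x,y,x',y'$. For $Z=|x\rangle\langle y|^{\otimes n}$, and hence for all $Z$ by linearity, this gives

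$$(n!)^2Z=\mathbb E\big[\langle G^{\otimes n},ZG^{\otimes n}\rangle\,|G+G'\rangle\langle G-G'|^{\otimes n}\big].\tag{19}$$

Write $G=\sqrt t\,\chi$ and $G'=\zeta\chi+G_\perp$. Here $t\sim\mathrm{Gamma}(D)$, $\chi$ is uniform on the sphere, and $G_\perp\perp\chi$. Let $P_l$ project onto the symmetric tensors that have exactly $l$ factors in $\chi^\perp$.

On $\mathrm{Sym}^l(\chi^\perp)$ we have $\mathbb E|G_\perp\rangle\langle G_\perp|^{\otimes l}=l!\,I$. Also

$$\mathbb E_\zeta(\sqrt t+\zeta)^j(\sqrt t-\bar\zeta)^j=\sum_i(-1)^i\binom ji^2i!\,t^{j-i}=(-1)^je^t\frac{\mathrm d^j}{\mathrm dt^j}(e^{-t}t^j).$$

Take $j=n-l$, multiply by $t^n$, and average over $t$. After $j$ integrations by parts, the result is

$$\frac{((n+D-1)!)^2}{(D-1)!\,(l+D-1)!}.$$

Thus (19) becomes

$$Z=g^2\int\langle\chi^{\otimes n},Z\chi^{\otimes n}\rangle\sum_{l=0}^n(-1)^l\binom nl\binom{l+D-1}l^{-1}P_l\,\mathrm d\chi.$$

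Finally, $\int_{B_\chi}|\xi\rangle\langle\xi|^{\otimes l}\mathrm d\xi=\binom{l+D-1}l^{-1}I$ on $\mathrm{Sym}^l(\chi^\perp)$, by unitary invariance and a trace computation. So the sum over $l$ equals $\int_{B_\chi}|\chi+\xi\rangle\langle\chi-\xi|^{\otimes n}\mathrm d\xi$. $\blacksquare$

### A.2 Proof of Corollary 1.4

We use the capacity and diameter estimates of [LH25, Appendix A.1].

For the univariate normal family, $\mathsf D_l\le\mu^2/l^2$, $\mathsf D_1=\mu^2$ and $\mathsf C\lesssim\mu^2$. For $\mu\le1$, the last bound follows because the $\chi^2$ diameter is $e^{4\mu^2}-1$. Apply Theorem 1.3(b) with $k=\lfloor36\mu\rfloor+1$, and Theorem 1.3(c).

For the Poisson family, argue in the same way with $\mathsf D_l\le M/l^2$, $\mathsf D_1=M$ and $\mathsf C\lesssim\sqrt M$.

In dimension $p\ge3$, we have $\mathsf D_l\lesssim_p\mu^2l^{-2/p}$ and $\mathsf C\lesssim_p\mu^p$. Taking $k\asymp_p\mu^p$ gives the upper bound. For large $\mu$, the grid constructed in [LH25] has $\Omega_p(\mu^p)$ points and $A_{ii}\ge1/2$, so $\mathsf C\gtrsim_p\mu^p$. For bounded $\mu$, use $\mathsf D_1=\mu^2$. $\blacksquare$

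### A.3 Proof of Corollary 1.8

**Rank-one measurements.** We first show that $\eta$ is attained at a rank-one matrix. Write a maximizer as $uv^*$, with $u,v$ orthonormal in $M_d$. The traceless matrix $v^*u$ has zero diagonal in some orthonormal basis $(e_i)$, by the Toeplitz–Hausdorff theorem. Then $uv^*=\sum_i(ue_i)(ve_i)^*$, where $ue_i\perp ve_i$ and $\sum_i\|ue_i\|\|ve_i\|\le1$. The claim follows from the triangle inequality.

For effects $m_ym_y^*$, it follows that $\eta$ is the maximum of $\sum_y|\langle m_y,x\rangle||\langle m_y,x'\rangle|$ over orthonormal $x,x'\in\mathbb C^d$. So $\eta=1$ exactly when two orthogonal pure states have the same outcome distribution. The difference of any two distinct pure states is a nonzero multiple of the difference of two orthogonal ones. Now apply Theorem 1.6.

**BB84.** Here $m_y=\frac12(1,i^y)^\top$ for $0\le y\le3$. The two standard basis states have the same outcome distribution, so $\eta=1$ and $\mathsf K_n\gtrsim n^{1/4}$. By (14), it remains to show that every $\beta$-ball of radius $r$ has measure $O(r^{11/2})$.

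Let $\phi_0,\phi_1$ be the rows of $\phi$. We have $\beta(\psi,\phi)^2=\sum_y\min_{|z|=1}\|zm_y^*\psi-m_y^*\phi\|^2$. So each matrix $\phi^*m_ym_y^*\phi$ varies by $O(r)$ on the ball. By taking linear combinations, so does

$$F(\phi)=(\phi_0^*\phi_1,\ \phi^*\phi).$$

Regard $F$ as a map on $\mathbb{CP}^3$, which has real dimension six.

On $\{\|\phi_1\|^2<1/2\}$, the map $F$ is injective. If $\phi_1\ne0$, the first component determines both norms, and then $\phi$ up to a phase. If $\phi_1=0$, the second component determines $\phi$.

It is also an immersion there. If $\phi_1\ne0$, a null direction has the form $(\lambda\phi_0,-\bar\lambda\phi_1)$, and the norm constraint forces $\lambda$ to be imaginary. If $\phi_1=0$, the first component forces $\dot\phi_1=0$, and the second leaves only a change of phase.

Hence $F$ is bi-Lipschitz on the compact set $\{\|\phi_1\|^2\le1/4\}$, which contributes $O(r^6)$. The same holds with the rows exchanged.

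In the remaining region, write $\phi_0^*\phi_1=\sqrt{t(1-t)}\,M$. Here $t=\|\phi_0\|^2\in[\frac14,\frac34]$, and $M$ lies in the five-dimensional manifold of rank-one matrices of unit norm. The pair $(t,M)$ is a smooth parametrization. The ball confines $M$ to a set of diameter $O(r)$, and $t$ to a set of length $O(\sqrt r)$. This region contributes $O(r^{11/2})$.

**Depolarizing noise.** Constants now depend on $d$. Put $r'=\min\{2,r/\sqrt\epsilon\}$. By (14), it suffices to show that $v_n\asymp(rr')^{D-1}$.

For the upper bound, $f\le(1-\epsilon)\|\psi\phi^*\|_1+\epsilon|\langle\phi,\psi\rangle|$. So the $\beta$-ball of radius $r$ about $\psi$ lies within $2r$ of the orbit $U(d)\psi$, and within $r'$ of the circle $\{z\psi:|z|=1\}$.

Let $h(t)$ be the Haar measure of $\{W:\|W\psi-\psi\|\le t\}$. For $W=e^{iH}$ with $\|H\|_{\rm op}\le\pi$, we have

$$\tfrac2\pi\|H\psi\|\le\|W\psi-\psi\|\le\|H\psi\|.$$

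In the coordinates $H$, the Haar density is bounded above everywhere, and bounded below on $\|H\|_{\rm op}\le1$. Rescaling $H$ by $r/(16r')$ therefore gives $h(5r')\lesssim(r'/r)^Dh(r/2)$.

By a packing argument, the part of the orbit within $4r'$ of a point $z\psi$ is covered by $O((r'/r)^D)$ balls of radius $r$. The circle has an $r'$-net of size $O(1/r')$, and a Euclidean ball of radius $3r$ has measure $O(r^{2D-1})$. Multiplying these three bounds gives $v_n\lesssim(rr')^{D-1}$.

For the lower bound, take $\psi=I/\sqrt d$. For unitary $W$,

$$f(W\psi,\psi)\ge\operatorname{Tr}[W^*\Lambda(W/d)]=1-\epsilon+\epsilon|\langle\psi,W\psi\rangle|^2\ge1-\epsilon\operatorname{dist}(W\psi,\psi)^2.$$

Hence the $\beta$-ball contains the $(r/2)$-neighborhood of $\{W\psi:\operatorname{dist}(W\psi,\psi)\le r'/3\}$. This set has volume of order $(r')^{D-1}$ in the fixed compact manifold $U(d)\psi$, which has codimension $D-1$ in the sphere. Its neighborhood therefore has measure $\Omega((rr')^{D-1})$. $\blacksquare$
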